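# Murnaghan–Nakayama rules in quantum K-theory and for motivic Chern classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a cancellation-free Murnaghan–Nakayama rule in the torus-equivariant quantum K-theory of every partial flag variety of type A. It follows from a product formula for multiplication by all the classes $\wedge^iV_k\otimes\wedge^j(\mathbb C^n/V_k)$. We also determine both products for motivic Chern classes of Schubert cells in the complete flag variety. There the coefficients are, up to explicit factors, the Alexander–Conway and HOMFLYPT polynomials of a link built from two permutations.

## 1. Introduction

### 1.1 Previous results

Morrison and Sottile [MS] expanded the product of a power sum and a Schubert polynomial as a multiplicity-free signed sum. They did the same in the quantum cohomology of a Grassmannian. The strongest extensions known to me are:

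* Fan, Guo and Xiong [FGX], for equivariant Chern–Schwartz–MacPherson classes, and hence for equivariant cohomology;
* Benedetti, Bergeron, Colmenarejo, Saliola and Sottile [BBCSS], for the non-equivariant quantum cohomology of the complete flag variety;
* Nguyen, Hiep, Son and Thuy [NHST], for the non-equivariant K-theory of Grassmannians.

Multiplication by the exterior powers $\wedge^iV_k$ in equivariant quantum K-theory was recently determined by Fan, Guo, Li and Xiong [FGLX]. Naito, Nguyen and Sagaki [NNS] independently proved a related Pieri rule. For motivic Chern classes there are a Chevalley formula [MNS2] and a Pieri rule for Grassmannians [FGSX]. Computing power sums by iterating such rules produces cancellation.

To my knowledge, the Murnaghan–Nakayama rules below are new even for ordinary Grothendieck polynomials of non-Grassmannian permutations. The product computed in [FGLX, Theorem 1.1] is the case $z=0$ of our product with the class $\Psi$.

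### 1.2 Notation

Fix $1\le k<n$. Let $Fl$ be the variety of complete flags $V_\bullet$ in $\mathbb C^n$, and let $R=K_T(\mathrm{pt})=\mathbb Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. The class $x_p=[V_p/V_{p-1}]$ restricts to $t_{w(p)}$ at the fixed point $w$. Let $\mathcal O^w$ be the class of the structure sheaf of $\overline{B^-wB/B}$. In $K_T(Fl)[y,z]$ put
$$\psi^r=x_1^r+\dots+x_k^r,$$
$$\Psi=\prod_{p\le k}(1-yx_p)\prod_{p>k}(1-zx_p)=\sum_{i,j}(-y)^i(-z)^j[\wedge^iV_k\otimes\wedge^j(\mathbb C^n/V_k)].$$
Since $\prod_p(1-zx_p)=\prod_j(1-zt_j)$, we have
$$\sum_{r\ge1}\psi^rz^r=\frac{-z\,\partial_y\Psi|_{y=z}}{\prod_j(1-zt_j)}.\tag{1}$$

Permutations map *positions* to *values*. For $u,w\in S_n$ define
$$M=\{j:u^{-1}(j)\ne w^{-1}(j)\},\qquad S=\{j:u^{-1}(j)<w^{-1}(j)\},$$
and put $m=|M|$, $\sigma=|S|$ and $t_S=\prod_{j\in S}t_j$. Let $h_i(t_M)$ be the complete symmetric polynomial in the $t_j$ with $j\in M$; it is zero for $i<0$. Let $m_+$ count the positions with $u(p)<w(p)$, and $m_-$ those with $u(p)>w(p)$.

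Call a position *left* if $p\le k$, and *right* otherwise. Let $\sigma_L$ count the $j\in S$ for which $u^{-1}(j)$ and $w^{-1}(j)$ are both left. Let $\sigma_R$ count those for which both are right. Put
$$\Phi=\prod_{p\le k,\ u(p)=w(p)}(1-yt_{u(p)})\prod_{p>k,\ u(p)=w(p)}(1-zt_{u(p)}).$$

The pair $(u,w)$ is *admissible* if $u(p)\le w(p)$ for left $p$ and $u(p)\ge w(p)$ for right $p$. By [BS], $u\le_kw$ in the $k$-Bruhat order if and only if $(u,w)$ is admissible and no positions $p<p'$ on the same side satisfy $u(p)<u(p')$ and $w(p)>w(p')$.

For an admissible pair, let $I_p$ be the real interval with endpoints $u(p)$ and $w(p)$.

* A *crossing* is a pair $p<p'$ on the same side such that $I_p\cap I_{p'}$ has positive length and neither interval contains the other. It is *positive* if $u(p)<u(p')$, and *negative* otherwise. Let $c_\pm$ count the crossings of each sign.
* For $x\notin\mathbb Z$, let $H(x)$ be the number of left intervals containing $x$. A *layer* is a pair $(i,J)$, where $i\ge1$ and $J$ is a component of the closure of $\{H\ge i\}$.
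* A crossing $p<p'$ *belongs to* the layer $(i,J)$ in which $i$ is the number of intervals on its side containing $I_p\cap I_{p'}$, and $J\supseteq I_p\cap I_{p'}$.

Call $(u,w)$ **homogeneous** if $u\le_kw$ and no layer has crossings of both signs. In that case, let $b_+$, $b_-$ and $b_0$ count the layers with positive crossings, with negative crossings, and with no crossings. Put
$$\epsilon(u,w)=(-1)^{m_-+c_--b_-}.$$

### 1.3 Results

**Theorem 1.** In $K_T(Fl)[y,z]$,
$$\Psi\cdot\mathcal O^u=\sum_{w:\ (u,w)\text{ homogeneous}}\epsilon(u,w)\,(z-y)^{b_0}\,y^{\,b_-+\sigma_L}\,z^{\,b_++\sigma_R}\,t_S\,\Phi\ \mathcal O^w.\tag{2}$$
Consequently, for $r\ge1$,
$$\psi^r\cdot\mathcal O^u=\sum_{p\le k}t_{u(p)}^r\,\mathcal O^u+\sum_{\substack{w:\ (u,w)\text{ homogeneous}\\ b_0=1}}\epsilon(u,w)\,t_S\,h_{r-\sigma}(t_M)\,\mathcal O^w.\tag{3}$$

Each coefficient in (3) is, up to one overall sign, a sum of distinct monomials.

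Now let $k\in I\subseteq[n-1]$, and let $Fl_I$ be the variety of partial flags with dimensions in $I$. Its Schubert classes are indexed by minimal coset representatives, that is, by permutations with descents in $I$. Let $\star$ be the product of $QK_T(Fl_I)=K_T(Fl_I)[Q_i:i\in I]$.

Let $\rho(j)=j+1 \bmod n$, acting on $R$ by $t_j\mapsto t_{\rho(j)}$. For $0\le g<n$, let $u_g$ be the minimal coset representative of $\rho^gu$, and put
$$D_g(u)=\big(\#\{p\le i:u(p)>n-g\}\big)_{i\in I}.$$
Call $g$ a *cut* for $(u,w)$ if it maximizes all coordinates of $D_g(u)-D_g(w)$ simultaneously.

**Theorem 2.** Let $F$ be $\Psi$ or $\psi^r$, formed with the classical product. Let $C_F(u,w)$ be the coefficient of $\mathcal O^w$ in (2) or (3), respectively. In $QK_T(Fl_I)$,
$$F\star\mathcal O^u=\sum_wQ^{D_g(u)-D_g(w)}\ \rho^{-g}\big(C_F(u_g,w_g)\big)\ \mathcal O^w .$$
The sum is over the minimal coset representatives $w$ for which $(u,w)$ has a cut, and $g$ is any one such cut.

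For the last theorem, place points $1,\dots,n$ clockwise (seen from above) on a horizontal circle. Over each point $p$ with $u(p)\neq w(p)$, draw a vertical segment from height $u(p)$ to height $w(p)$. At each height $j\in M$, draw the horizontal chord from $w^{-1}(j)$ to $u^{-1}(j)$. This gives an oriented link $L(u,w)$, whose components correspond to the nontrivial cycles of $u^{-1}w$. It is the link of the grid diagram marked by $u$ and $w$, with horizontal segments passing over vertical ones [Cr2].

Normalize the HOMFLYPT polynomial by
$$a^{-1}P(L_+)-aP(L_-)=\xi P(L_0),\qquad P(\emptyset)=1,\qquad P(\text{unknot})=\delta:=(a^{-1}-a)/\xi .$$
The Conway polynomial of a nonempty link is $\nabla=(P/\delta)|_{a=1}$. Let $MC_w$ be the equivariant motivic Chern class of the cell $BwB/B$, with Hirzebruch parameter $-v^2$.

**Theorem 3.** Put $\xi=v^{-1}-v$, $y=a\zeta$ and $z=a^{-1}\zeta$. Summing over the $u$ with $(u,w)$ admissible,
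$$\Psi\cdot MC_w=\sum_u(-1)^{m_-}v^{\ell(w)-\ell(u)}a^{c_--c_++\sigma_L-\sigma_R}\,\xi^mP(L(u,w))\,\zeta^\sigma t_S\,\Phi\ MC_u,\tag{4}$$
$$\psi^r\cdot MC_w=\sum_{p\le k}t_{w(p)}^r\,MC_w+\sum_{u\ne w}(-1)^{m_-}v^{\ell(w)-\ell(u)}\xi^{m-1}\nabla(L(u,w))\,t_S\,h_{r-\sigma}(t_M)\,MC_u.\tag{5}$$

Every nonempty oriented link occurs in Theorem 3. To see this, draw it as a rectilinear closed braid, with the braid going up on the left and the closing strands going down on the right.

**Example.** Take $n=4$ and $k=2$. Each of the pairs $(1234,3412)$, $(2143,4321)$ and $(2134,4312)$ satisfies $u\le_2w$ and has two crossings, both in the same layer. The signs are $++$, $--$ and $-+$. The links are the two Hopf links and the unlink. The coefficients in (3) are $t_1t_2h_{r-2}(t_1,\dots,t_4)$, its negative, and $0$.

**Corollary 4.** The Grothendieck polynomials $\mathfrak G_u(X)$, $u\in S_\infty$, satisfy
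$$(X_1^r+\dots+X_k^r)\,\mathfrak G_u=\sum_{\substack{w:\ (u,w)\text{ homogeneous}\\ b_0=1}}(-1)^r\epsilon(u,w)\binom{m-1-\sigma}{r-\sigma}\mathfrak G_w .$$

The lowest-degree part of Corollary 4 is [MS, Theorem 1], as we check in §4. Its Grassmannian case is the product treated in [NHST]. Passing to associated graded rings in Theorem 2 computes the quantum products of [MS, Theorem 2] and [BBCSS].

Our method is to verify the recursions given by the left Weyl group action of [MNS1]. The same strategy, with cyclic interval diagrams and Seidel rotation, is used in [FGLX]. The new point here is that the recursion is the skein relation. The word "homogeneous" comes from Cromwell's homogeneous links [Cr1]. A different connection between HOMFLYPT polynomials and pairs of permutations appears in [GL].

## 2. Results that we quote

The left action of $S_n$ permutes the $t_j$ and fixes the $x_p$ and the $Q_i$. Put $\tau=t_j/t_{j+1}$, and suppose $s_jw>w$.

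**(F1)** [MNS1] The operator $\mathcal T_j=\big((\tau-v^2)s_j-(1-v^2)\tau\big)/(\tau-1)$ satisfies
$$\mathcal T_jMC_w=MC_{s_jw},\qquad \mathcal T_jMC_{s_jw}=(v^2-1)MC_{s_jw}+v^2MC_w.$$
The $MC_w$ form a basis over the field of fractions, and $MC_{\rm id}$ is the class of the fixed point $\rm id$.

**(F2)** [MNS1] The left action is by ring automorphisms of $K_T(Fl)$ and of $QK_T(Fl)$. It satisfies
$$s_j\mathcal O^w=\mathcal O^w,\qquad s_j\mathcal O^{s_jw}=(1-\tau)\mathcal O^w+\tau\mathcal O^{s_jw}.$$

**(F3)** (Seidel formula [IKN].) In $QK_T(Fl)$ we have $\mathcal O^\rho\star\rho(\mathcal O^u)=Q^{D_1(u)}\mathcal O^{\rho u}$.

**(F4)** [Ka] Quantum products are polynomial in $Q$. There is a surjective $R$-algebra map $\pi:QK_T(Fl)\to QK_T(Fl_I)$ sending $\mathcal O^w$ to the Schubert class of the coset of $w$. It fixes $Q_i$ for $i\in I$ and sends the other $Q_i$ to $1$.

**(F5)** [Mo] If a link has a diagram with $\mathrm{cr}$ crossings and $\mathfrak s$ Seifert circles, then $\deg_\xi P\le \mathrm{cr}-\mathfrak s$.

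**(F6)** [MP] For connected diagrams, the coefficient of $\xi^{\mathrm{cr}-\mathfrak s+1}$ in $P/\delta$ is multiplicative under star products. Here a diagram is the star product of its parts inside and outside a Seifert circle, each part including that circle.

We also use that $P$ is multiplicative under split union, and $P/\delta$ under connected sum.

## 3. The exchange relation

Let $\omega$ be the skew bilinear form on $\mathbb Z^n$ with $\omega(\mathbf e_p,\mathbf e_q)=\frac12\operatorname{sgn}(q-p)$. For any pair $(u,w)$ put
$$\gamma_j=\mathbf e_{w^{-1}(j)}-\mathbf e_{u^{-1}(j)},\qquad e(u,w)=\sum_{i<j}\omega(\gamma_i,\gamma_j)-\tfrac12(m_+-m_-).$$

For $K\subseteq[n]$, call $(u,w)$ *$K$-admissible* if $u(p)\le w(p)$ for $p\in K$ and $u(p)\ge w(p)$ for $p\notin K$. Put $\lambda_p=a$ for $p\in K$, and $\lambda_p=a^{-1}$ otherwise. For $K$-admissible pairs define
$$W_K(u,w)=(-1)^{m_-}a^{-e(u,w)}\xi^mP(L(u,w))\prod_{j\in S}\zeta t_j\prod_{u(p)=w(p)}(1-\lambda_p\zeta t_{u(p)}).$$
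For all other pairs put $W_K(u,w)=0$.

**Lemma 5.** For an admissible pair, $e(u,w)=c_+-c_--\sigma_L+\sigma_R$.

*Proof.* Let $Z_{jp}$ be the $p$-th coordinate of $\gamma_j$. Then
$$\sum_{i<j}\omega(\gamma_i,\gamma_j)=\tfrac14\sum_{i,j,p,q}Z_{ip}Z_{jq}\operatorname{sgn}(j-i)\operatorname{sgn}(q-p)=\sum_{p<q}\omega(\eta_p,\eta_q),$$
where $\eta_p=\mathbf e_{w(p)}-\mathbf e_{u(p)}$. The terms with $p\le k<q$ sum to zero, because $\sum_p\eta_p=0$.

On one side, a crossing contributes its sign, while nested or disjoint intervals contribute $0$. Two left intervals meeting end to end at $j$ contribute $-\frac12$ if $j\in S$, and $\frac12$ otherwise. For two right intervals these signs are reversed. There are $m_+-m_-$ more such junctions on the left than on the right. Adding the contributions proves the lemma. ∎

Fix $j$, and put $\alpha=\zeta t_j$, $\beta=\zeta t_{j+1}$ and
$$\mathsf T=\begin{pmatrix}\xi&1\\1&0\end{pmatrix},\qquad \mathsf B=\alpha\mathsf T-\beta\mathsf T^{-1}=\begin{pmatrix}\xi\alpha&\alpha-\beta\\\alpha-\beta&\xi\beta\end{pmatrix}.$$

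**Lemma 6.** Suppose $s_ju>u$ and $s_jw>w$, and let
$$\mathsf X=\begin{pmatrix}W_K(u,w)&W_K(u,s_jw)\\W_K(s_ju,w)&W_K(s_ju,s_jw)\end{pmatrix}.$$
Then $\mathsf B\,s_j(\mathsf X)=\mathsf X\mathsf B$.

*Proof.* Since $\mathsf T-\mathsf T^{-1}=\xi$, the equation holds for $\mathsf X=G+\alpha E+\beta F+\alpha\beta G'$ whenever $G$ and $G'$ commute with $\mathsf T$ and $\mathsf TF=E\mathsf T$. So the following conditions suffice:
$$\begin{gathered}G_{12}=G_{21},\quad G_{11}-G_{22}=\xi G_{12},\quad\text{and the same for }G';\\ F_{12}=E_{21}=0,\quad E_{11}=F_{22},\quad F_{11}=E_{22},\quad E_{12}-F_{21}=\xi(F_{11}-E_{11}).\end{gathered}\tag{6}$$

For a given pair of permutations, say that level $i$ has *type* $(p,q)$ if the value $i$ has position $p$ in the first and position $q$ in the second. Let $p_1<p_2$ be the positions of $j,j+1$ in $u$, and let $q_1<q_2$ be their positions in $w$. Levels $j,j+1$ have types $(p_1,q_1),(p_2,q_2)$ in entry $11$, and $(p_1,q_2),(p_2,q_1)$ in entry $12$. Interchanging the two levels gives entries $22$ and $21$, respectively.

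The vector $\gamma_j+\gamma_{j+1}$ is the same in all four entries. Hence the sum $\sum\omega(\gamma_i,\gamma_{i'})$ varies only through $\omega(\gamma_j,\gamma_{j+1})$. A position outside $\{p_1,p_2\}\cap\{q_1,q_2\}$ goes up, goes down, or is fixed in the same way in all four entries. If such a position violates $K$-admissibility, then $\mathsf X=0$. Otherwise we compute $\mathsf X$ up to a common factor independent of $\alpha$ and $\beta$.

*Case 1: the four positions are distinct.* If the chords at levels $j,j+1$ do not cross when seen from above, then $\omega(\gamma_j,\gamma_{j+1})=0$, and interchanging their heights is an isotopy.

If they cross, then $\omega(\gamma_j,\gamma_{j+1})$ is the sign of the crossing. Indeed, for lower type $(p,q)$ and upper type $(p',q')$, both equal $+1$ when $p,p',q,q'$ occur clockwise, and $-1$ otherwise. Interchanging the heights changes the crossing, and the oriented smoothing gives the other pair of chords.

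Write $P_\pm=a^{\mp1}P(L_\pm)$ and $P_0=P(L_0)$, so that $P_+-P_-=\xi P_0$. According to the order of the positions, $\mathsf X$ is
$$\begin{array}{ll}
ppqq:\ \alpha\beta\begin{pmatrix}P_+&P_0\\P_0&P_-\end{pmatrix}&
qqpp:\ \begin{pmatrix}P_+&P_0\\P_0&P_-\end{pmatrix}\\[3ex]
pqqp:\ \begin{pmatrix}\alpha P_0&\alpha P_-\\\beta P_+&\beta P_0\end{pmatrix}&
qppq:\ \begin{pmatrix}\beta P_0&\alpha P_+\\\beta P_-&\alpha P_0\end{pmatrix}\\[3ex]
pqpq:\ \begin{pmatrix}\alpha\beta P'&\alpha P''\\\beta P''&\alpha\beta P'\end{pmatrix}&
qpqp:\ \begin{pmatrix}P'&\alpha P''\\\beta P''&P'\end{pmatrix}.
\end{array}$$
In the last row neither pair of chords crosses, and $P',P''$ are the polynomials of the two links. Each matrix satisfies (6).

*Case 2: $\{p_1,p_2\}=\{c,p\}$ and $\{q_1,q_2\}=\{c,q\}$ with $p\ne q$.* In two entries, $c$ is fixed and the other level has type $(p,q)$. In the other two, this chord is replaced by two chords joined by a vertical segment of length one over $c$. No other chord lies at these heights, so all four links are isotopic.

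The short segment goes up when levels $j,j+1$ have types $(c,q),(p,c)$, and this requires $c\in K$. Then $\omega(\gamma_j,\gamma_{j+1})$ is $-\frac12$ if $p,c,q$ occur clockwise, and $\frac12$ otherwise. With the levels interchanged, the segment goes down, we need $c\notin K$, and $\omega$ changes sign.

Put $\lambda=\lambda_c$. Let $\chi=1$ if $c\in K$ and $\chi=0$ otherwise, and put $\chi'=1-\chi$. Let $\mu=\lambda$ in the clockwise case and $\mu=1$ otherwise. Relative to the entries with $c$ fixed, and apart from the monomial in $\alpha,\beta$, the upward entry has the factor $\chi\mu\xi$. The downward entry has the factor $-\chi'\mu\xi$. So $\mathsf X$ is
$$\begin{array}{ll}
c<p<q:\ \begin{pmatrix}\beta(1-\lambda\alpha)&\chi\xi\alpha\\-\chi'\xi\beta&\alpha(1-\lambda\beta)\end{pmatrix}&
c<q<p:\ \begin{pmatrix}1-\lambda\alpha&\chi\lambda\xi\alpha\\-\chi'\lambda\xi\beta&1-\lambda\beta\end{pmatrix}\\[3ex]
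p<q<c:\ \begin{pmatrix}\alpha(1-\lambda\beta)&-\chi'\xi\alpha\\\chi\xi\beta&\beta(1-\lambda\alpha)\end{pmatrix}&
q<p<c:\ \begin{pmatrix}1-\lambda\beta&-\chi'\lambda\xi\alpha\\\chi\lambda\xi\beta&1-\lambda\alpha\end{pmatrix}\\[3ex]
p<c<q:\ \begin{pmatrix}-\chi'\lambda\xi\alpha\beta&\alpha(1-\lambda\beta)\\\beta(1-\lambda\alpha)&\chi\lambda\xi\alpha\beta\end{pmatrix}&
q<c<p:\ \begin{pmatrix}\chi\xi&1-\lambda\alpha\\1-\lambda\beta&-\chi'\xi\end{pmatrix}.
\end{array}$$
Each satisfies (6), because $\chi+\chi'=1$.

*Case 3: $p_1=q_1$ and $p_2=q_2$.* The off-diagonal links have one extra split unknot, which gives the factor $-\xi^2\delta=\xi(a-a^{-1})$. Let the subscripts $1,2$ refer to $p_1,p_2$. Then
$$\mathsf X=\begin{pmatrix}(1-\lambda_1\alpha)(1-\lambda_2\beta)&\chi_1\chi_2'\,\xi(a-a^{-1})\alpha\\\chi_1'\chi_2\,\xi(a-a^{-1})\beta&(1-\lambda_1\beta)(1-\lambda_2\alpha)\end{pmatrix}.$$
This satisfies (6), because $(\chi_1\chi_2'-\chi_1'\chi_2)(a-a^{-1})=\lambda_1-\lambda_2$. ∎

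**Proof of Theorem 3.** Put $\mathsf M_w=v^{-\ell(w)}MC_w$. For $s_jw>w$, (F1) says that $s_j$ acts on the pair $\mathsf M_w,\mathsf M_{s_jw}$ by the matrix $v\mathsf B/(\alpha-v^2\beta)$. By Lemma 6, the linear operator
$$\mathsf M_w\longmapsto\sum_uW_{[k]}(u,w)\,\mathsf M_u$$
commutes with every $s_j$. So does multiplication by $\Psi$.

The only admissible pair $(u,\mathrm{id})$ has $u=\mathrm{id}$, and $W_{[k]}(\mathrm{id},\mathrm{id})=\Psi|_{\rm id}$. Hence the two operators agree on $MC_{\rm id}$. By (F1) they agree on every $MC_w$. With Lemma 5, this proves (4).

For $u\neq w$, the polynomial $P(L(u,w))$ contains the factor $a^{-1}-a$, which vanishes at $y=z$. Since $a^2=y/z$, we have $-z\partial_y(a^{-1}-a)=1$ at $a=1$. Now (1) gives (5). ∎

## 4. The top coefficient

From now on $|K|=k$. Put
$$d(K)=\big(\min(i,k)-|K\cap[i]|\big)_{1\le i<n},\qquad N=N_K(u,w)=\ell(w)-\ell(u)+2|d(K)|,$$
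where $|d|$ is the sum of the coordinates. Note that $d(K)\ge0$, with equality only for $K=[k]$.

Let $(u,w)$ be $K$-admissible. Let $\varepsilon_p$ be $1$ on $[k]\setminus K$, $-1$ on $K\setminus[k]$, and $0$ elsewhere. Put $\tilde w(p)=w(p)+n\varepsilon_p$. Let $I_p$ be the interval starting at $u(p)$ and finishing at $\tilde w(p)$, and consider it together with its translates by $n\mathbb Z$. Left intervals go weakly up, right intervals go weakly down, and all have length at most $n$.

Each integer is the start of exactly one interval and the finish of exactly one. So the number of left intervals covering $x\notin\mathbb Z$, minus the number of right ones, is constant. At $x=\frac12$ this difference is $|[k]\setminus K|-|K\setminus[k]|=0$. Let $H(x)$ be the common number, and put $H_0=\min H$. For $K=[k]$, this is the periodic extension of the function of §1.2, and $H_0=0$.

**Lemma 7.** We have $\deg_\xi W_K(u,w)\le N-2H_0$. For $K=[k]$, the coefficient of $\xi^N$ in $W_K(u,w)$ is the coefficient of $\mathcal O^w$ on the right side of (2).

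*Proof.* All counts are modulo translation. Let $f$ be the number of intervals of length $n$. These have $u(p)=w(p)$, so exactly $m+f$ intervals have positive length. Let $b$ be the number of integers at which $H$ drops; each drop is by one.

Say that two intervals *overlap* if one meets the interior of the other. Let $\mathrm{op}$ count the overlapping pairs on opposite sides. Overlapping pairs on the same side are either nested or crossing. Let $\mathrm{ne}$ and $\mathrm{cr}$ count these two kinds.

*Step 1: a bound for $N$.* Since $\sum_{p<q}(\varepsilon_p-\varepsilon_q)=2|d(K)|$, we have
$$N=\sum_{p<q}\left(\Big\lceil\frac{\tilde w(p)-\tilde w(q)}n\Big\rceil-\Big\lceil\frac{u(p)-u(q)}n\Big\rceil\right).$$
The summand counts the translates of $I_q$ that start above the start of $I_p$ and finish below its finish, minus those that do the reverse. For $p\le k<q$, it therefore counts the overlapping translates. For $p,q$ on the same side, it counts the nested translates with a sign. So $N\ge\mathrm{op}-\mathrm{ne}$. When $K=[k]$, equality holds if and only if $u\le_kw$, by the criterion in §1.2.

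Assign each overlapping pair to the larger of its two lower endpoints. Suppose the integer $j$ is interior to $A$ left intervals and $A'$ right intervals. Its contribution to $\mathrm{op}-\mathrm{ne}-\mathrm{cr}$ is as follows.

* If $\{j\}$ is an interval of length zero, then $A=A'$ and the contribution is $0$.
* If $j$ is the lower endpoint of two intervals, they lie on opposite sides. The contribution is $(A+A'+1)-(A+A')=1$.
* If $j$ is the lower endpoint of one interval and the upper endpoint of another, they lie on the same side, say the left. Then $A'=A+1$ and the contribution is $1$.
* If $j$ is the upper endpoint of two intervals, the contribution is $0$. This happens $b$ times.

Thus $\mathrm{op}-\mathrm{ne}-\mathrm{cr}=m+f-b$, and
$$N\ge m+f+\mathrm{cr}-b.\tag{7}$$

*Step 2: a diagram.* Bend each chord of $L(u,w)$ into two radii. The link now lies in an open book of $S^3$, whose binding is the vertical axis together with $\infty$. Page $p$ contains one arc from $u(p)$ to $w(p)$ whenever these differ. For each interval of length $n$, add a loop in page $p$ based at $u(p)$. The resulting link $\tilde L$ has $f$ extra split unknots, so $P(\tilde L)=\delta^fP(L(u,w))$.

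Flatten the left pages onto one hemisphere of a sphere and the right pages onto the other, with the binding as equator. Identify the sphere minus its poles with $(\mathbb R/n\mathbb Z)\times\mathbb R$. Simple arcs in a disc with the same endpoints are isotopic. So we may draw the arc of an interval $[l,l']$ as the tent over that interval, at distance $\min(x-l,l'-x)$ from the equator. This is a diagram of $\tilde L$ with $\mathrm{cr}$ crossings and no triple points.

Smooth all crossings. On each side, number the strands over $x$ as $1,\dots,H(x)$, starting farthest from the equator. For $i\le H_0$, the two strands numbered $i$ form two Seifert circles. For $i>H_0$, they form one circle over each component of the closure of $\{H\ge i\}$. There are $b$ circles of the second kind, so $\mathfrak s=b+2H_0$. By (F5) and (7),
$$\deg_\xi W_K(u,w)\le m+f+\mathrm{cr}-b-2H_0\le N-2H_0.$$

*Step 3: the case $K=[k]$.* Here $f=H_0=0$. If $u\not\le_kw$, then (7) is strict and the coefficient of $\xi^N$ is zero. If $u\le_kw$, then
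$$\ell(w)-\ell(u)=m+\mathrm{cr}-b,\tag{8}$$
and we need the coefficient of $\xi^{\mathrm{cr}-\mathfrak s}$ in $P(L(u,w))$.

The Seifert circles correspond to the layers. The tents passing outside the crossing of $I_p$ and $I_{p'}$ are those of the other intervals on that side which contain $I_p\cap I_{p'}$. So a crossing belonging to the layer $(i,J)$ joins the circle of $(i,J)$ to the circle of its *parent* $(i-1,J')$, where $J'\supseteq J$.

View the link from outside, between positions $n$ and $1$. Left arcs go up, with the smaller position in front. Right arcs go down, with the larger position in front. On either side, a crossing $p<p'$ is therefore positive exactly when $I_p$ is the lower interval. This agrees with §1.2.

Each connected component of the diagram contains exactly one layer to which no crossing belongs. Decompose each component as a star product along its Seifert circles. Each piece consists of a circle and some of its children. The children lie over disjoint intervals, so each piece is a connected sum of closed two-strand braids, one for each child.

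Consider such a braid with $c\ge1$ crossings. If all have sign $\pm$, the skein relation shows that the coefficient of $\xi^{c-1}$ in $P/\delta$ is $(\pm a^{\pm1})^{c-1}$. If both signs occur, two crossings cancel, and this coefficient is zero by (F5).

By (F6), the required coefficient vanishes unless $(u,w)$ is homogeneous. In that case it equals
$$(a^{-1}-a)^{b_0}\,a^{c_+-b_+}\,(-a^{-1})^{c_--b_-}.$$
Exactly $b$ values move from a left position to a right position, so $\sigma=\sigma_L+\sigma_R+b_0+b_++b_-$. Substituting into $W_{[k]}$, and using Lemma 5 with $y=a\zeta$ and $z=a^{-1}\zeta$, gives the coefficient in (2). ∎

Let $\overline W_K(u,w)$ be the coefficient of $\xi^N$ in $W_K(u,w)$. By Lemma 7, it equals $\lim_{v\to0}v^NW_K(u,w)$. Define linear operators by
$$\mathcal W_K\,\mathcal O^u=\sum_w\overline W_K(u,w)\,\mathcal O^w.$$

**Lemma 8.** Each $\mathcal W_K$ commutes with every $s_j$.

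*Proof.* In Lemma 6 put $\mathsf D=\mathrm{diag}(1,v)$. As $v\to0$, the matrix $v^{N_K(u,w)}\mathsf D^{-1}\mathsf X\mathsf D$ tends to the corresponding block $\overline{\mathsf X}$ of $\overline W_K$. Also
$$v\,\mathsf D^{-1}\mathsf B\mathsf D\longrightarrow\begin{pmatrix}\alpha&0\\\alpha-\beta&\beta\end{pmatrix}=\alpha\mathsf A^{-1},\qquad\text{where }\mathsf A=\begin{pmatrix}1&0\\1-\tau&\tau\end{pmatrix}.$$
Hence $s_j(\overline{\mathsf X})\,\mathsf A=\mathsf A\overline{\mathsf X}$. By (F2), this is the claim. ∎

**Proof of Theorem 1.** Both $\mathcal W_{[k]}$ and multiplication by $\Psi$ commute with the $s_j$. They agree on the point class $\mathcal O^{w_0}$, since the only admissible pair $(w_0,w)$ has $w=w_0$. By (F2) and downward induction on length, they agree on every $\mathcal O^u$. Lemma 7 now gives (2).

Apply (1) to (2). For $w\ne u$ we have $b_0\ge1$, and only the terms with $b_0=1$ survive. Such a term becomes $\epsilon(u,w)z^\sigma t_S/\prod_{j\in M}(1-zt_j)$. This proves (3). ∎

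**Proof of Corollary 4.** Take $n$ large, set all $t_j=1$, and put $X_p=1-x_p$. Then $\mathfrak G_w$ represents $\mathcal O^w$. For $w\ne u$ we have $1\le\sigma\le m-1$. The corollary follows from (3) and
$$\sum_i(-1)^i\binom ri\binom{i-\sigma+m-1}{m-1}=(-1)^r\binom{m-1-\sigma}{r-\sigma}.\qquad∎$$

To recover [MS, Theorem 1], note that a nonzero term has $r\le m-1\le\ell(w)-\ell(u)$, by (8). Both inequalities are equalities exactly when $m=r+1$ and every layer but the outermost has one crossing. Then $L(u,w)$ is a knot, so $u^{-1}w$ is an $(r+1)$-cycle. The coefficient is $(-1)^{r+m_-}=(-1)^{m_++1}$. Conversely, an $(r+1)$-cycle with $u\le_kw$ and $\ell(w)-\ell(u)=r$ has a connected diagram, which has this form by (8).

## 5. Proof of Theorem 2

We begin with the complete flag variety. Put $\mathcal W=\sum_{|K|=k}Q^{d(K)}\mathcal W_K$. Steps 1–3 show that $\mathcal W$ is quantum multiplication by $\Psi$.

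*Step 1: rotation.* Let $\Sigma$ be the $Q$-linear, $\rho$-semilinear map with $\Sigma\,\mathcal O^u=Q^{D_1(u)}\mathcal O^{\rho u}$. By (F2) and (F3), it commutes with $\Psi\star$. We show that it commutes with $\mathcal W$.

Let $(u,w)$ be $K$-admissible. If $n\in M$, obtain $K'$ from $K$ by removing $w^{-1}(n)$ and adding $u^{-1}(n)$. Otherwise put $K'=K$. The map $(K,u,w)\mapsto(K',\rho u,\rho w)$ permutes the admissible triples and shifts the periodic family of intervals by one.

This map preserves $m_+$ and $m_-$, and it replaces $S$ by $\rho S$. It preserves $e(u,w)$, because $\sum_j\gamma_j=0$. It preserves the link, because it only rotates the binding of the open book. Hence
$$W_{K'}(\rho u,\rho w)=\rho\,W_K(u,w).$$
Directly from the definitions,
$$d(K')=d(K)+D_1(w)-D_1(u),\qquad \ell(\rho u)+2|D_1(u)|=\ell(u)+n-1.\tag{9}$$
So $N$ is preserved as well, and $\mathcal W\Sigma=\Sigma\mathcal W$.

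*Step 2: $\mathcal W(1)=\Psi$.* By Theorem 1, it suffices to show that $\overline W_K(\mathrm{id},w)\ne0$ forces $K=[k]$. By Lemma 7, $H(g+\frac12)=0$ for some $0\le g<n$.

Suppose $g\le k$. For $p\le g$, the interval $I_p$ goes up from $p$ and avoids $g+\frac12$. So $[g]\subseteq K$ and $w[g]=[g]$. A position $p\in[k]\setminus K$ would then have $\tilde w(p)>n+g$. Its interval would cover $n+g+\frac12$, a contradiction.

Suppose $g>k$. The same argument for $p>g$ gives $K\subseteq[g]$ and $w[g]=[g]$. The interval of a position $p\in K\setminus[k]$ would then cover $g-n+\frac12$, again a contradiction.

*Step 3: all Schubert classes.* Let $U$ be the set of $u$ with $\mathcal W\mathcal O^u=\Psi\star\mathcal O^u$. It contains the identity, by Step 2. It is closed under $u\mapsto\rho u$, by Step 1. It is closed under $u\mapsto s_ju$ when $s_ju<u$, by Lemma 8 and (F2).

Thus we may regard $u^{-1}(1)\cdots u^{-1}(n)$ as a cyclic word, and interchange two adjacent letters whenever the first is larger. These moves lead from any cyclic word to any other. This follows by induction on $n$, since the largest letter can travel freely around the circle and can be moved out of the way of any other move. So $U=S_n$, and $\mathcal W=\Psi\star$.

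*Step 4: the degrees that occur.* If $\overline W_K(u,w)\ne0$, then $H_0=0$ by Lemma 7. So some rotation of the triple has $H(\frac12)=0$, which means that its set $K$ is $[k]$. Iterating (9) gives:

$(*)$ If $Q^d\mathcal O^w$ occurs in $\Psi\star\mathcal O^u$, then $d=D_g(u)-D_g(w)$ for some $g$.

*Step 5: partial flags.* The map $\pi$ of (F4) sends $\Psi$ to $\Psi$, because $\Psi$ is pulled back from $Fl_I$. The coordinates of $D_g(w)$ indexed by $I$ depend only on the coset of $w$. So $(*)$ holds in $QK_T(Fl_I)$. For the same reason, $\Sigma$ descends to an operator on $QK_T(Fl_I)$ that commutes with $\Psi\star$ and satisfies $\Sigma^g\mathcal O^u=Q^{D_g(u)}\mathcal O^{u_g}$.

Let $C(u,w,d)$ be the coefficient of $Q^d\mathcal O^w$ in $\Psi\star\mathcal O^u\in QK_T(Fl_I)[y,z]$. It is zero unless $d\ge0$. Commutation with $\Sigma^g$ gives
$$\rho^gC(u,w,d)=C\big(u_g,w_g,\,d+D_g(w)-D_g(u)\big).\tag{10}$$

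Suppose $C(u,w,d)\ne0$. Then (10) gives $d\ge D_g(u)-D_g(w)$ for every $g$, and $(*)$ gives equality for some $g$. So a cut exists, and $d=D_g(u)-D_g(w)$ for every cut $g$.

For any cut $g$ and this value of $d$, (10) gives $C(u,w,d)=\rho^{-g}C(u_g,w_g,0)$. Pullback to $Fl$ preserves classical products and Schubert classes, so $C(u_g,w_g,0)=C_\Psi(u_g,w_g)$. This proves Theorem 2 for $\Psi$.

The operation in (1) is $R[Q]$-linear and commutes with $\rho$. Applying it proves Theorem 2 for $\psi^r$. ∎
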